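\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\T{\mathbf T}
\def\P{\mathbf P}
\def\H{\mathcal H}
\def\M{\mathcal M}
\def\tc{\tilde\chi}
\def\dist{\operatorname{dist}}
\def\supp{\operatorname{supp}}
\def\sgn{\operatorname{sgn}}
\def\la{\lessapprox}

\title[Semi-degenerate simplices and polyhedra]{$L^p$ estimates for semi-degenerate simplices and polyhedral multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Kesler's conjecture that every semi-degenerate simplex multiplier satisfies $L^p$ estimates. More generally, we determine which polyhedra cut out by inequalities in two variables are multilinear Fourier multipliers. The proof combines a pointwise inequality for integrals over such polyhedra with a variation-norm estimate for bilinear iterated Fourier integrals of arbitrary non-degenerate slope.
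\end{abstract}

\maketitle

\section{Introduction}

Let $\alpha_1,\dots,\alpha_n$ be non-zero real numbers. The associated simplex multiplier is defined on Schwartz functions by
$$
C^\alpha(f_1,\dots,f_n)(x):=\int_{\xi_1<\dots<\xi_n}\prod_{j=1}^n\widehat f_j(\xi_j)e^{2\pi i\alpha_j\xi_jx}\,d\xi,
$$
where $\widehat f(\xi)=\int f(x)e^{-2\pi ix\xi}dx$. These operators are the terms in the series expansion of solutions to AKNS systems. One calls $\alpha$ \emph{non-degenerate} if no sum $\alpha_j+\dots+\alpha_k$ of consecutive entries vanishes. The work of Lacey and Thiele \cite{lt} for $n=2$, and of Muscalu, Tao and Thiele \cite{biest}, \cite{simplex} for $n\ge3$, gives the following.

\begin{theorem}
If $\alpha$ is non-degenerate, then $C^\alpha$ maps $L^2\times\dots\times L^2$ to $L^{2/n}$.
\end{theorem}

In contrast, $C^{(1,-1,1)}$ is unbounded \cite{counter}. Between these cases lie the \emph{semi-degenerate} vectors, for which some consecutive sum vanishes but $\alpha_j+\alpha_{j+1}\neq0$ for all $j$. Kesler \cite{kesler} proved estimates for $\alpha=(1,1,-2)$ and $\alpha=(1,1,1,-2)$. He left $(1,1,1,1,-2)$ open, and conjectured that every semi-degenerate $C^\alpha$ satisfies some $L^p$ estimates.

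We shall prove this conjecture as part of a result on polyhedra. For $Q\subseteq\R^n$ let
$$
T_Q(f_1,\dots,f_n)(x):=\int_Q\prod_{j=1}^n\widehat f_j(\xi_j)e^{2\pi i\xi_jx}\,d\xi,\qquad T_Q^*:=\sup_B|T_{Q\cap B}|,
$$
where $B$ runs over all products of intervals. A \emph{two-variable polyhedron} is a non-empty open convex set defined by finitely many affine inequalities, each involving at most two coordinates. A facet is \emph{degenerate} if it lies in a hyperplane $\xi_i+\xi_j=c$ with $i\ne j$. A face of codimension two is \emph{bad} if it is the intersection of such a facet with a facet whose equation involves one of $\xi_i,\xi_j$ together with a third coordinate. Throughout, $1/p=\sum_j1/p_j$.

Our main results are the following two theorems.

\begin{theorem}\label{main}
Let $Q$ be a two-variable polyhedron with no degenerate facet. Then $T_Q^*$ maps $L^{p_1}\times\dots\times L^{p_n}$ to $L^p$ whenever $3/2<p_1,\dots,p_n<\infty$.
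\end{theorem}

\begin{theorem}\label{class}
Let $Q$ be a two-variable polyhedron. If $Q$ has no bad face, then $T_Q$ maps $L^{p_1}\times\dots\times L^{p_n}$ to $L^p$ for all $2<p_j<\infty$. If $Q$ has a bad face, then it does so for no choice of $0<p_j\le\infty$.
\end{theorem}

The operator $C^\alpha$ is $T_Q$ for $Q=\{\xi_1/\alpha_1<\dots<\xi_n/\alpha_n\}$, applied to the functions $f_j(\alpha_j\,\cdot)$. Hence we obtain the conjecture.

\begin{corollary}\label{cor}
If $\alpha_j+\alpha_{j+1}\ne0$ for all $j$, then $C^\alpha$ maps $L^{p_1}\times\dots\times L^{p_n}$ to $L^p$ for all $3/2<p_j<\infty$. In particular it maps $L^2\times\dots\times L^2$ to $L^{2/n}$. For $n\geq3$ and every other $\alpha$, there is no such estimate.
\end{corollary}

The number $3/2$ cannot be lowered or included (cf.\ \cite{kesler}). Indeed, if $n=3$ and $\alpha_1+\alpha_2+\alpha_3=0$, then integration by parts in $\xi_2-\xi_1$ and $\xi_3-\xi_2$ gives
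$$
C^\alpha(f_1,f_2,f_3)(x)=\frac1{4\pi^2\alpha_1\alpha_3x^2}\int\widehat f_1\widehat f_2\widehat f_3+O(|x|^{-3}),
$$
which in general is not in $L^{1/2}$. For particular $\alpha$, some of the $p_j$ may be smaller than $3/2$; see \cite{biest}, \cite{kesler}. We do not pursue this.

The known approach to $C^\alpha$ groups nearby frequencies into clusters, and uses orthogonality in the output frequency of each cluster. That orthogonality is lost when the $\alpha_j$ in a cluster add up to zero. We shall see that it is needed only for clusters of two. In fact $T_Q^*$ is bounded pointwise by variation norms of linear operators, one for each coordinate, and of bilinear operators, one for each facet. For a simplex this is the extension principle of Lyons \cite{lyons}. We prove a version that allows cycles among the constraints and involves no pairs other than those given by facets. The bilinear estimate that we need is as follows; the norm $V^\rho$ is defined in Section \ref{notation}.

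\begin{theorem}\label{bilinear}
Suppose that $\alpha_1$, $\alpha_2$ and $\alpha_3:=\alpha_1+\alpha_2$ are non-zero. For a bounded interval $J$ put
$$
A(J)(x):=\iint_{\substack{\eta_1/\alpha_1<\eta_2/\alpha_2\\ \eta_1/\alpha_1,\ \eta_2/\alpha_2\in J}}\widehat F_1(\eta_1)\widehat F_2(\eta_2)e^{2\pi ix(\eta_1+\eta_2)}\,d\eta.
$$
If $2<r<3$ and $r'<p_1,p_2<\infty$, then $\|V^{r/2}(A)\|_p\lesssim\|F_1\|_{p_1}\|F_2\|_{p_2}$.
\end{theorem}

For $\alpha_1=\alpha_2$ this is due to Do, Muscalu and Thiele \cite{dmt}, who strengthened the maximal estimate of \cite{bicarleson} and pointed out the connection with Lyons' theory. Since we need every slope, we give a full proof. The selection of trees is a one-sided form of the argument in \cite{ltc} and \cite{biest}. In Lemma \ref{high} we remove a constraint between two frequency scales by restricting to a tree, a device taken from \cite[Lemma 8.2]{biest}. Estimating all trees pointwise outside an exceptional set is also a known technique; see \cite{demeter}.

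Facets involving three or more coordinates are outside the scope of this paper. Already a half-space then leads to the trilinear Hilbert transform, for which a bound has only recently been announced \cite{tht}. For $n\geq4$, products of two generic half-space symbols are unbounded \cite{muscalu}.

\section{Notation}\label{notation}

We write $X\lesssim Y$ for $X\le CY$, where $C$ may depend on the polyhedron, the slopes, the exponents and the auxiliary parameters $\varepsilon,q,M$, but not on the functions. An interval $I$ has centre $c_I$, and $KI$ is its concentric dilate. We set $\tc_I(x):=(1+|x-c_I|/|I|)^{-1}$. Spatial intervals $I,I_0,I_T$ are dyadic. The Hardy--Littlewood maximal operator is $\M$, and $\theta(D)$ is the Fourier multiplier with symbol $\theta$.

For a function $G$ of intervals, put
$$
V^\rho(G):=\sup\Big(\sum_J|G(J)|^\rho\Big)^{1/\rho},
$$
with the supremum over finite families of disjoint bounded open intervals. We shall use the variation-norm Carleson theorem \cite{osttw}:
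\begin{equation}\label{osttw}
\|V^\rho(J\mapsto1_J(D)f)\|_s\lesssim\|f\|_s\qquad(\rho>2,\ \rho'<s<\infty).
\end{equation}

We also record three standard estimates (see \cite{stein}). Let $1<q<\infty$, and let $\|f\|_{q,\ell}$ be the supremum of the $L^q$ averages of $f$ over intervals of length $\ell$.

First, suppose that $\gamma_I\ge0$ and $\sum_{I\subseteq I_0}\gamma_I|I|\le\gamma|I_0|$ for all $I_0$. Then
\begin{equation}\label{carl}
\Big\|\sum_I\gamma_I\tc_I^2\Big\|_q\lesssim\gamma\Big|\bigcup_{\gamma_I\neq0}I\Big|^{1/q},\qquad
\Big\|\sum_{|I|\le\ell}\gamma_I\tc_I^2\Big\|_{q,\ell}\lesssim\gamma.
\end{equation}
The first bound is the John--Nirenberg inequality, after $\tc_I^2$ is replaced by $1_I$ using duality and $\M$. The second follows by grouping the $I$ according to their ancestors of length about $\ell$.

Next, suppose that $\widehat u_j$ is supported where $|\eta-\eta_0|\sim2^j$. Then
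\begin{equation}\label{lp1}
\Big\|\sup_{a\le b}\Big|\sum_{j=a}^bu_j\Big|\Big\|_q\lesssim\Big\|\Big(\sum_j|u_j|^2\Big)^{1/2}\Big\|_q.
\end{equation}
If only scales $2^j\ge1/\ell$ occur, the same holds for $\|\cdot\|_{q,\ell}$. To see this, multiply all the $u_j$ by a cutoff whose bandwidth is a small multiple of $1/\ell$.

Finally, if $\psi\in C_c^\infty(\R\setminus\{0\})$, then
\begin{equation}\label{lp2}
\Big\|\Big(\sum_{2^j\ge1/\ell}|\psi(2^{-j}(D-\eta_0))H|^2\Big)^{1/2}\Big\|_{q,\ell}\lesssim\|H\|_{q,\ell}.
\end{equation}
Here one uses the Littlewood--Paley inequality for the nearby part of $H$ and the decay of the kernels for the rest.

\section{Reduction to the bilinear estimate}

In this section we deduce Theorem \ref{main} from Theorem \ref{bilinear}.

Let $X_1,\dots,X_n$ be complex measures on $\R$ with integrable densities. Let $\H$ be a finite set of hyperplanes $H=\{\xi_j=\gamma_H(\xi_i)\}$, where $i<j$ and $\gamma_H$ is an affine bijection of $\R$. Put
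$$
A_H(J):=(X_i\otimes X_j)\{\xi_i\in J,\ \xi_j\in\gamma_H(J),\ \xi_j>\gamma_H(\xi_i)\}.
$$
Call a convex polyhedron \emph{allowed} if each facet lies in a member of $\H$ or is perpendicular to a coordinate axis.

\begin{proposition}\label{pointwise}
Let $2<r<3$. Suppose that $V^r(X_j)\le a_j$ for all $j$, and that $V^{r/2}(A_H)\le a_ia_j$ for each $H\in\H$ involving $\xi_i,\xi_j$. Then every allowed polyhedron $Q$ satisfies
$$
|(X_1\otimes\dots\otimes X_n)(Q)|\le C(n,r,\#\H)\,a_1\cdots a_n.
$$
\end{proposition}

\begin{proof}
We may assume that all $a_j=1$ and that $Q$ is bounded. The $r$-th power of the $r$-variation of $X_j$ over $(-\infty,t)$ is a bounded increasing function of $t$, and it is continuous because $X_j$ has a density. The same holds for $A_H$ with exponent $r/2$. These quantities are superadditive in the interval. Hence there are non-atomic measures $\mu_j$ of mass $O(1)$ with
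$$
|X_j(J)|^r\le\mu_j(J),\qquad|A_H(J)|^{r/2}\le\mu_i(J).
$$
Adding a small multiple of $|X_j|$, we may also assume that $\mu_j\ge c|X_j|$ for some $c>0$, which is allowed to depend on the $X_j$.

Let $S\subseteq\{1,\dots,n\}$ have $d$ elements. For a bounded allowed $Q\subset\R^S$ with coordinate projections $Q_j$, let $X(Q)$ be its product measure and let $w(Q):=\sum_{j\in S}\mu_j(Q_j)$. We prove by induction on $d$ that
\begin{equation}\label{ind}
|X(Q)|\lesssim w(Q)^{d/r}.
\end{equation}
This is clear for $d=1$. For $d=2$, cut the polygon by vertical lines through its vertices. This writes $1_Q$ as a signed sum of $O(1)$ rectangles and triangles of the kind defining $A_H$, all within the bounding rectangle of $Q$. So \eqref{ind} holds.

Let $d\ge3$. The best constant $C_*$ in \eqref{ind} is finite, since $|X(Q)|\le c^{-d}w(Q)^d$. Define the \emph{graph} of a polyhedron by joining $j$ to $k$ when some facet involves both $\xi_j$ and $\xi_k$. If the graph is disconnected, the polyhedron is a product of allowed polyhedra of lower dimension, and the induction hypothesis applies.

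Fix $i\in S$. Consider the simple paths $\pi$ in $S$ which start at $i$ and whose steps are labelled by hyperplanes of $\H$, including the trivial path. There are $O(1)$ of these. A path ending at $j(\pi)$ gives, by composing the maps $\gamma_H^{\pm1}$, an affine bijection $\gamma_\pi$ from the $i$-th axis to the $j(\pi)$-th axis. The non-atomic measure
$$
\nu(U):=\sum_\pi\mu_{j(\pi)}\big(\gamma_\pi(U)\cap Q_{j(\pi)}\big)
$$
has mass $O(w(Q))$. Given an integer $L$, divide $Q_i$ into $L$ intervals $U$ with $\nu(U)\lesssim w(Q)/L$. For each $U$, cut every other axis at the endpoints of those intervals $\gamma_\pi(U)$ which lie on it. This divides the slab $\{\xi_i\in U\}$ into $O(1)$ open boxes $B=\prod B_j$. Each $Q\cap B$ is allowed.

Suppose that the graph of $Q\cap B$ is connected, and choose a spanning tree rooted at $i$. If a facet lies in $\{\xi_k=\gamma(\xi_j)\}$, then $\gamma(B_j)$ meets $B_k$. Thus if $B_j\subseteq\gamma_\pi(U)$ and $k$ is a child of $j$, then $B_k$ meets $\gamma\gamma_\pi(U)$. It is then contained in $\gamma\gamma_\pi(U)$, because we have cut at the endpoints of that interval. So every $B_j$ lies in some $\gamma_\pi(U)$, and $w(Q\cap B)\le\nu(U)$.

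Adding the disconnected and the connected pieces, we find
$$
C_*\le CL+CL^{1-d/r}C_*.
$$
Since $d>r$, a large fixed $L$ gives $C_*\lesssim1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $2<r<3$ with $r'<\min p_j$, and normalize $\|f_j\|_{p_j}=1$. For each $x$ let $X_j$ have density $\widehat f_j(\xi)e^{2\pi ix\xi}$. Let $\H$ consist of the hyperplanes of those facets of $Q$ which involve two coordinates.

By hypothesis, no $\gamma_H$ has slope $-1$. After a modulation, $A_H(J)$ is therefore either the operator of Theorem \ref{bilinear}, or the difference between $X_i(J)X_j(\gamma_HJ)$ and that operator. Hence $V^{r/2}(A_H)$ has norm $O(1)$ in $L^{p_H}$, where $1/p_H=1/p_i+1/p_j$. By this and \eqref{osttw}, the functions
$$
a_j:=V^r(X_j)+\sum_{H\text{ involving }\xi_j}V^{r/2}(A_H)^{p_H/p_j}
$$
have norm $O(1)$ in $L^{p_j}$. They satisfy the hypotheses of Proposition \ref{pointwise}, so $T_Q^*\lesssim\prod a_j$. H\"older's inequality completes the proof.
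\end{proof}

\section{Interpolation}

We now begin the proof of Theorem \ref{bilinear}. Suppose that $|F_i|\le1_{E_i}$, and set
$$
e_i:=|E_i|,\qquad\delta_i:=\min(1,e_i),\qquad\Gamma:=(e_1+e_1^{-1})(e_2+e_2^{-1}).
$$

\begin{theorem}\label{restricted}
For all sufficiently small $\varepsilon>0$ we have
$$
V^{r/2}(A)\lesssim\Gamma^{C\varepsilon}(\delta_1\delta_2)^{1/r'}
$$
outside a set of measure $O(1)$. The exponent $C$ does not depend on $\varepsilon$.
\end{theorem}

If $r'<p_i<\infty$ and $\varepsilon$ is small, the right-hand side is $O(e_1^{1/p_1}e_2^{1/p_2})$. Applying this to all simultaneous dilates of $F_1,F_2$ gives
$$
\|V^{r/2}(A)\|_{L^{p,\infty}}\lesssim e_1^{1/p_1}e_2^{1/p_2}.
$$
A bi-sublinear operator which satisfies these restricted weak type bounds for an open set of $(1/p_1,1/p_2)$ is of strong type on that set \cite{gllz}. It thus remains to prove Theorem \ref{restricted}.

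By monotone convergence we may fix $\ell_0>0$ and consider only $|J|\le1/\ell_0$. All spatial intervals below then have length at least $\ell_0$. No constant will depend on $\ell_0$.

\section{Discretization}

We measure frequencies in the variables $\xi_i=\eta_i/\alpha_i$. The output frequency is then $\alpha_3\xi_3$, where $\xi_3:=(\alpha_1\xi_1+\alpha_2\xi_2)/\alpha_3$. Write $D_i:=D/\alpha_i$. A function $\theta$ is \emph{normalized for $I$} if $\|\theta^{(k)}\|_\infty\le|I|^k$ for $0\le k\le6$. A \emph{bump at scale $2^j$} is supported in an interval of length $O(2^j)$ and has $k$-th derivative $O_k(2^{-jk})$ for every $k$.

Fix a smooth decreasing $\varphi$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Let $\psi(u):=\varphi(u)-\varphi(2u)$ and $\psi^\pm_{j,\xi}:=\psi(\pm2^{-j}(\cdot-\xi))$.

We have $1_{\xi_1<\xi_2}=\sum_j\psi(2^{-j}(\xi_2-\xi_1))$. By a smooth partition of unity, split the $j$-th term into pieces supported in the middle halves of squares $\omega_1\times\omega_2$ of side $\kappa2^j$. Here $\kappa$ is small in terms of $\alpha_1,\alpha_2$. Let $B_\omega$ be the bilinear multiplier with such a piece as its symbol, applied to $F_1,F_2$.

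Choose a Schwartz function $\chi$ of integral one with $\supp\widehat\chi\subseteq[-\kappa,\kappa]$, and put $\chi_I:=1_I*|I|^{-1}\chi(\cdot/|I|)$. The $\chi_I$ of any one length add up to $1$. A \emph{tile} is a pair $P=(I_P,\omega)$ with $|I_P|=2^{-j}$, and we set $b_P:=\chi_{I_P}B_\omega$.

In the variable $\xi_3$, the spectrum of $b_P$ lies in the middle half of an interval $\omega_3$ of length $O(\kappa2^j)$. Both $\xi_3-\xi_1$ and $\xi_3-\xi_2$ are non-zero multiples of $\xi_2-\xi_1$. So for small $\kappa$ there are constants $0<c_0<1<C_0$ with the following property:
\begin{equation}\label{sep}
\begin{gathered}
\omega_1,\omega_2,\omega_3\text{ have mutual distances at least }2c_0/|I_P|,\\
\text{and they lie in an interval }\omega_P\text{ of length }C_0/|I_P|.
\end{gathered}
\end{equation}
Fix $k_0$ with $2^{k_0}\ge100C_0$, and put $R:=2^{k_0+3}$ and $W:=2R+1/c_0$. Note that $W\geq2^9$.

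Now let $J=(s,t)$, and define $j_J$ by $2^{j_J+6}\le|J|<2^{j_J+7}$. Write
$$
1_J=\sum_{j\le j_J}\psi^+_{j,s}+\theta_0+\sum_{j\le j_J}\psi^-_{j,t}.
$$
We call the summands the \emph{pieces} of $J$, and number them from left to right as $\theta_k$, $k\in\Z$. The piece $\theta_k$ is a bump at a scale $2^{j(k)}$, with $j(0):=j_J$. Split $A=\Phi+\Pi$, where the diagonal part is
$$
\Phi(J):=\sum_k\theta_k(D_3)\sum_{P:\ |I_P|\ge2^{k_0-j(k)}}b_P.
$$

The symbol of $\Phi(J)$ is
$$
1_{\xi_1<\xi_2}\sum_k\theta_k(\xi_3)\varphi\big(2^{k_0-j(k)}(\xi_2-\xi_1)\big).
$$
It vanishes unless $\xi_1\in J$ and $|\xi_2-\xi_1|\le\dist(\xi_1,\partial J)/10$. It equals $1_{\xi_1<\xi_2}$ if $\xi_1\in J$ and $|\xi_2-\xi_1|$ is a sufficiently small multiple of this distance.

Multiply the symbol of $\Pi(J)$ by $\theta_k(\xi_1)\theta_l(\xi_2)$. We get $\theta_k\otimes\theta_l$ if $l\ge k+3$, zero if $l\le k-3$, and a smooth bump of two variables otherwise. We expand these bumps in Fourier series.

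Let $Y_i^+(j)$ be the supremum of $|\theta(D_i)F_i(x)|$ over all $\theta$ which are normalized for length $2^{-j}$ and supported in $J\cap(s+2^j[2^{-8},2^8])$. Define $Y_i^-(j)$ symmetrically at $t$. We conclude that
\begin{equation}\label{pi}
|\Pi(J)|\lesssim\Big|\sum_{l\ge k+3}\theta_k(D_1)F_1\cdot\theta_l(D_2)F_2\Big|+\sum_\pm\sum_{j\le j_J}Y_1^\pm(j)Y_2^\pm(j).
\end{equation}

The sums defining $\Phi(J)$ and $\Pi(J)$ converge absolutely, since the $\widehat F_i$ are locally integrable. By Fatou's lemma we may assume that only finitely many tiles occur in $\Phi$.

\section{Trees and sizes}

A \emph{top} is a pair $T=(I_T,\xi_T)$ of a dyadic interval and a frequency. Fix $i\in\{1,2,3\}$ and $F\in L^2\cap L^\infty$.

\begin{definition}
Let $\T$ be a finite set of tops. A function $\theta$ is \emph{right admissible} for $(I,\xi)$ if
\begin{itemize}
\item it is normalized for $I$ and supported in $\xi+|I|^{-1}[1/W,W]$;
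\item it vanishes on $[\xi_T,\infty)$ for every $T\in\T$ with $I\subseteq I_T$ and $\xi_T\ge\xi$.
\end{itemize}
Left admissibility is the mirror image of this. We set
$$
a_\T(I,\xi):=\sup\{|\theta(D_i)F(c_I)|:\theta\text{ is left or right admissible for }(I,\xi)\}.
$$
\end{definition}

Thus only a top lying between $\xi$ and a part of the support of $\theta$ can exclude $\theta$. This will let us control an interval $J$ by means of the tops whose frequencies lie in $\bar J$ alone. By modulating $\theta$, we see that every admissible $\theta$ obeys
\begin{equation}\label{growth}
|\theta(D_i)F(x)|\lesssim\tc_I(x)^{-6}a_\T(I,\xi).
\end{equation}

The following proposition is proved in the Appendix.

\begin{proposition}\label{select}
For every $\lambda>0$ there is a finite set $\T$ of tops such that for all $\xi$ and $I_0$
\begin{equation}\label{size}
\sum_{I\subseteq I_0}|I|a_\T(I,\xi)^2\le\lambda^2|I_0|,
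\end{equation}
\begin{equation}\label{count}
\sum_{T\in\T}|I_T|\lesssim\lambda^{-2}\|F\|_2^2,\qquad\sum_{T\in\T:\,I_T\subseteq I_0}|I_T|\lesssim\lambda^{-2}\|F\|_\infty^2|I_0|.
\end{equation}
\end{proposition}

\begin{lemma}\label{initial}
Let $\mathcal I$ be a family of intervals with $\inf_I\M F\le\tau$ for all $I\in\mathcal I$. Then for all $\xi$ and $I_0$
$$
\sum_{I\in\mathcal I:\,I\subseteq I_0}|I|a_\emptyset(I,\xi)^2\lesssim\tau^2|I_0|.
$$
\end{lemma}

\begin{proof}
This is the argument of \cite[Lemmas 6.4 and 6.8]{biest}. By modulation we may take $\xi=0$. Choose an admissible $\theta_I$ for each $I$. By the weak form of the John--Nirenberg inequality it suffices to show, for $I_0\in\mathcal I$, that
$$
\Big\|\Big(\sum_{I\subseteq I_0}|\theta_I(D_i)F(c_I)|^21_I\Big)^{1/2}\Big\|_{L^{1,\infty}}\lesssim\tau|I_0|.
$$
The kernel of $\theta_I(D_i)$ has mean zero, is smooth at scale $|I|$, and decays to sixth order. So this square function is bounded on $L^2$ and is of weak type $(1,1)$, which handles $F1_{3I_0}$. The rest of $F$ contributes $O(\tau|I|/|I_0|)$ to each coefficient.
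\end{proof}

\section{The exceptional set}\label{exc}

For $i=1,2$ and integers $m\ge0$, which we call \emph{levels}, put
$$
\lambda_{i,m}:=2^{-m}\delta_i,\qquad N_{i,m}:=\delta_i\lambda_{i,m}^{-2},\qquad L_{i,m}:=e_i\lambda_{i,m}^{-2},\qquad K_m:=3(2^m\Gamma)^\varepsilon.
$$
Then $1\le N_{i,m}\le L_{i,m}\le4^m\Gamma$ and $\lambda_{i,m}\ge K_m^{-1/\varepsilon}$. Moreover
\begin{equation}\label{gain}
\lambda_{i,m}N_{i,m}^{1/r}=2^{-m(1-2/r)}\delta_i^{1/r'}.
\end{equation}

When we work at a level $m$, or at a pair of levels $m_1,m_2$, we write $K$ for $K_{m+1}$ or $K_{m_1+m_2+1}$ respectively. The notation $X\la Y$ means $X\lesssim K^CY$ with $C$ independent of $\varepsilon$. Fix $q\ge10/\varepsilon$, and let $M$ be large in terms of $\varepsilon$.

Let $\Omega:=\bigcup_i\{\M1_{E_i}>\Gamma^\varepsilon e_i\}$, so that $|\Omega|\lesssim\Gamma^{-\varepsilon}$. For $m\ge1$, let $\T_{i,m}$ be given by Proposition \ref{select} for $F_i$ and $\lambda_{i,m}$, and let $a_{i,m}$ be the corresponding coefficients. Let $\T_{i,0}:=\emptyset$, and let $a_{i,0}(I,\xi)$ equal $a_\emptyset(I,\xi)$ if $I\not\subseteq\Omega$ and zero otherwise. By \eqref{size} and Lemma \ref{initial}, at every level
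\begin{equation}\label{sizes}
\sum_{I\subseteq I_0}|I|a_{i,m}(I,\xi)^2\la\lambda_{i,m}^2|I_0|.
\end{equation}

We discard three kinds of points $x$.

(a) We remove $K_0I_0$ for every maximal dyadic $I_0\subseteq\Omega$, and also the set where $\sum_{I_0}\tc_{I_0}^2>1$. These sets have total measure $O(1)$. For $x\notin3I_0$ one has $\sum_{I\subseteq I_0}\tc_I(x)^M\lesssim\tc_{I_0}(x)^M$. So at the remaining points
\begin{equation}\label{omega}
\sum_{I\subseteq\Omega}\tc_I(x)^M\lesssim\Gamma^{-1}\le\delta_1\delta_2.
\end{equation}

(b) Outside a set of measure $O(1/K_m)$ we have $\sum_{T\in\T_{i,m}}\tc_{I_T}^2\la N_{i,m}$. If $e_i\le1$, this follows from Chebyshev's inequality and the first bound in \eqref{count}. If $e_i>1$, it follows from both bounds, \eqref{carl}, and $L_{i,m}^{1/q}\le K_m$. We remove these sets. At the remaining points, for every $K\ge K_m$,
\begin{gather}
\#\{T\in\T_{i,m}:x\in KI_T\}\lesssim K^CN_{i,m},\label{near}\\
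\sum_{T\in\T_{i,m}:\,x\notin KI_T}\ \sum_{I\subseteq I_T}\tc_I(x)^M\lesssim K^{-1/\varepsilon}.\label{far}
\end{gather}

(c) At each level or pair of levels we shall meet $O(1)$ families of functions $G_T$, indexed by some $\T_{i,m}$ with $K_m\leq K$, for which $\|G_T\|_{L^q(KI_T)}\la\mu|I_T|^{1/q}$. Since $\sum|I_T|\lesssim K^q$, Chebyshev's inequality shows that outside a set of measure $O(1/K)$
\begin{equation}\label{union}
|G_T(x)|\la\mu\quad\text{for every }T\text{ with }x\in KI_T.
\end{equation}
We remove these sets too. The $G_T$ will never depend on $J$.

The measures add up to $O(1)$ over all levels. From now on $x$ is a point that has not been discarded.

\section{Proof of Theorem \ref{restricted} for $\Pi$}

Fix $J=(s,t)$. Let $n_i(J)$ be the least $m\ge0$ such that some $T\in\T_{i,m+1}$ has $x\in K_{m+1}I_T$ and $\xi_T\in\bar J$, with $n_i(J)=\infty$ if there is none. We shall show that
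\begin{equation}\label{pibound}
|\Pi(J)(x)|\lesssim\prod_{i=1}^2\ \sum_{m\ge n_i(J)}K_m^C\lambda_{i,m}.
\end{equation}
By \eqref{near}, a disjoint family contains $O(K_m^CN_{i,m})$ intervals with $n_i(J)=m$. So for small $\varepsilon$, the bound \eqref{pibound}, Cauchy--Schwarz and \eqref{gain} will give
$$
V^{r/2}(\Pi)\lesssim\prod_{i=1}^2\Big(\sum_mK_m^CN_{i,m}\lambda_{i,m}^r\Big)^{1/r}\lesssim\Gamma^{C\varepsilon}(\delta_1\delta_2)^{1/r'}.
$$

We study the pieces at $s$; those at $t$ are symmetric. Put $x_{i,j}:=\psi^+_{j,s}(D_i)F_i(x)$. Say that $T\in\T_{i,m}$ \emph{blocks} a scale $j\le j_J$ if
$$
x\in K_mI_T,\qquad|I_T|\ge2^{-j},\qquad\xi_T\in\bar J\cap[s,s+2^{j+8}].
$$
Let $m_i(j)$ be the least $m\geq0$ such that a member of $\T_{i,m+1}$ blocks $j$. This is non-increasing in $j$ and is at least $n_i(J)$. Hence each $\Sigma_{i,m}:=\{j:m_i(j)=m\}$ is an interval of integers. It is finite, because $\T_{i,m+1}$ is finite.

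Suppose that no member of $\T_{i,m}$ blocks $j$, and let $I\ni x$ have length $2^{-j}$. Then the functions defining $Y_i^+(j)$ are admissible for $(I,s)$. Thus
\begin{equation}\label{single}
Y_i^+(j)\la\lambda_{i,m}.
\end{equation}
This applies on $\Sigma_{i,m}$. It also shows that $Y_i^+(j)=0$ when $m_i(j)=\infty$.

\begin{lemma}\label{segment}
For every interval $\Sigma\subseteq\Sigma_{i,m}$ we have
$$
\Big|\sum_{j\in\Sigma}x_{i,j}\Big|+\Big(\sum_{j\in\Sigma}Y_i^+(j)^2\Big)^{1/2}\la\lambda_{i,m}.
$$
For $\Sigma=\Sigma_{1,m_1}\cap\Sigma_{2,m_2}$ we have
$$
\Big|\sum_{j,k\in\Sigma:\ k\ge j+3}x_{1,j}x_{2,k}\Big|\la\lambda_{1,m_1}\lambda_{2,m_2},
$$
and likewise with the indices $1,2$ exchanged.
\end{lemma}

\begin{proof}
Let $T\in\T_{i,m+1}$ block $j_0:=\min\Sigma$, and put $\xi:=\xi_T$. By \eqref{single} we may drop the first $17$ scales of $\Sigma$. On the remaining ones, $0\le\xi-s\le2^{j-9}$.

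The functions defining $Y_i^+(j)$ are now admissible for $(I,\xi)$ as well. So
$$
\sum_jY_i^+(j)^2\lesssim\sum_{|I|\le|I_T|}a_{i,m}(I,\xi)^21_I(x).
$$
This is $\la\lambda_{i,m}^2$ by \eqref{sizes}, \eqref{carl} and \eqref{union}.

For $2^{-j}\le|I_T|$, call an interval $I$ of length $2^{-j}$ \emph{free} if no $T'\in\T_{i,m}$ has $I\subseteq I_{T'}$ and $\xi_{T'}\in[\xi,\xi+2^{j+1}]$. When $m=0$, require instead that $I\not\subseteq\Omega$. Define
$$
u_j:=\sum_{I\text{ free},\ |I|=2^{-j}}\chi_I\cdot\psi^+_{j,\xi}(D_i)F_i.
$$
These functions depend on $T$ but not on $J$. The spectrum of $u_j$ lies where $|\eta-\alpha_i\xi|\sim2^j$. By \eqref{growth},
$$
|u_j|^2\lesssim\sum_{|I|=2^{-j}}a_{i,m}(I,\xi)^2\tc_I^2.
$$
So by \eqref{carl} and \eqref{lp1}, the square function of the $u_j$ and their maximal partial sum are $\la\lambda_{i,m}$ in the norm $\|\cdot\|_{2q,|I_T|}$. By \eqref{union} they obey the same bound at $x$.

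Next we claim that
\begin{equation}\label{error}
\sum_{j\in\Sigma}|x_{i,j}-u_j(x)|\la\lambda_{i,m}.
\end{equation}
Replacing $s$ by $\xi$ changes the $j$-th term by $O(2^{j_0-j}Y_i^+(j))$, and these errors are summable by \eqref{single}. If $m\ge1$, an interval that is not free lies in some $I_{T'}$ as above. Since $T'$ does not block $j$, we must have $x\notin K_mI_{T'}$. As $|F_i|\le1$, such intervals contribute $O(\lambda_{i,m})$ in total by \eqref{far}. For $m=0$ we use \eqref{omega} instead. This proves \eqref{error} and the first assertion.

For the second assertion, take $T\in\T_{1,m_1+1}$ blocking $\min\Sigma$. With this one top, form $u_j$ from $F_1$ at level $m_1$ and $v_j$ from $F_2$ at level $m_2$. By \eqref{error} and the bounds on partial sums, we may drop the first $17$ scales and replace $x_{1,j},x_{2,k}$ by $u_j(x),v_k(x)$. By the square function bounds we may replace $k\ge j+3$ by $k\ge j+k_1$, for a large constant $k_1$.

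Put $U_k:=\sum_{j\le k-k_1}u_j$, where the sum starts at the scale of $I_T$. Up to $O(1)$ products of partial sums, the double sum is a sum of $U_kv_k$ over an interval of $k$. The spectrum of $U_kv_k$ lies where $|\eta-\alpha_3\xi|\sim2^k$. Now \eqref{lp1}, H\"older's inequality and \eqref{union} give the claim.
\end{proof}

To obtain \eqref{pibound}, split the scales in \eqref{pi} according to their levels. Suppose first that both pieces belong to the same endpoint. The ordered sum over $\Sigma_{1,m_1}\times\Sigma_{2,m_2}$ is the ordered sum over the intersection of these two intervals, plus $O(1)$ products of partial sums. Lemma \ref{segment} bounds each of these.

The terms that involve different endpoints, or the middle piece, are sums of $O(1)$ products of partial sums. For the middle piece we use $|\theta_0(D_i)F_i(x)|\lesssim Y_i^+(j_J)$. The last sum in \eqref{pi} is bounded by Cauchy--Schwarz. Since $K_{m_1+m_2+1}\lesssim K_{m_1}K_{m_2}$, summing over $m_i\geq n_i(J)$ proves \eqref{pibound}.

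\section{Proof of Theorem \ref{restricted} for $\Phi$}

Let $s_i(P)$ be the supremum of $|\theta(D_i)F_i(c_{I_P})|$ over $\theta$ normalized for $I_P$ and supported in $\omega_i$. Put $s(P):=s_1(P)s_2(P)$. Expanding the symbol of $B_\omega$ in a Fourier series, we get $|b_P|\lesssim s(P)\tc_{I_P}^M$.

Say that $P$ \emph{contributes} to a piece $\theta$ at scale $2^j$ if $|I_P|\ge2^{k_0-j}$ and $\omega_3$ meets $\supp\theta$. In that case $\omega_P$ lies within $2^j/100$ of $\supp\theta$. The $2^j/50$-neighbourhoods of the supports of all pieces of a disjoint family of intervals have bounded overlap. Therefore
\begin{equation}\label{onetile}
\text{one tile }P\text{ adds }O\big(s(P)\tc_{I_P}(x)^M\big)\text{ to }V^1(\Phi)(x),
\end{equation}
even if absolute values are taken piece by piece.

For fixed $I$, the local Bessel inequality gives $\sum_{I_P=I}s_i(P)^2\lesssim\|F_i\|_\infty^2\le1$. So by \eqref{omega}, the tiles with $I_P\subseteq\Omega$ add $O(\delta_1\delta_2)$. We discard them.

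Say that $P$ is \emph{near} a frequency $\xi$ if $\dist(\xi,\omega_P)\le R/|I_P|$. Such a tile is \emph{$i$-lacunary} if $\dist(\xi,\omega_i)\ge c_0/|I_P|$. By \eqref{sep}, it is $i$-lacunary for at least two values of $i\in\{1,2,3\}$. A top $T$ \emph{covers} $P$ if $I_P\subseteq I_T$ and $P$ is near $\xi_T$.

Suppose that no member of $\T_{i,m}$ covers $P$, and that $P$ is near $\xi$ and $i$-lacunary. Then the functions defining $s_i(P)$ are admissible for $(I_P,\xi)$. Hence $s_i(P)\le a_{i,m}(I_P,\xi)$.

Let $m_i(P)$ be the least $m\geq0$ such that a member of $\T_{i,m+1}$ covers $P$. If there is none, then $s_i(P)=0$. Fix $m_1,m_2$, and let $\P$ be the set of tiles with these two levels. Write $\lambda_i,N_i,L_i$ for the parameters at level $m_i$, and put $\mu:=\lambda_1\lambda_2$. By \eqref{sizes}, for $i=1,2$ and all $\xi,I_0$,
\begin{equation}\label{tilesize}
s_i(P)\la\lambda_i\quad(P\in\P),\qquad\sum_{\substack{P\in\P\text{ near }\xi,\ i\text{-lacunary}\\I_P\subseteq I_0}}|I_P|s_i(P)^2\la\lambda_i^2|I_0|.
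\end{equation}
Consequently, with both sums taken over $P\in\P$ near $\xi$ with $I_P\subseteq I_0$,
\begin{equation}\label{prod}
\sum|I_P|s(P)^2\la\mu^2|I_0|,\qquad\sum_{1\text{- and }2\text{-lacunary}}|I_P|s(P)\la\mu|I_0|.
\end{equation}

Let $\Phi_\P$ be the part of $\Phi$ coming from $\P$, and put $h:=\sum_{P\in\P}b_P$. In the lemmas below, $i\in\{1,2\}$ is arbitrary. We partition $\P$ into trees $\P_T$ by assigning each tile to a top $T\in\T_{i,m_i+1}$ that covers it.

\begin{lemma}\label{v1}
We have $V^1(\Phi_\P)(x)\la\mu N_i$.
\end{lemma}

\begin{proof}
The trees with $x\notin KI_T$ add $\la\mu$ in total, by \eqref{onetile} and \eqref{far}. By \eqref{near}, it suffices to show that each other tree adds $\la\mu$.

For the tiles of $\P_T$ which are both $1$- and $2$-lacunary, this follows from \eqref{onetile}, \eqref{prod}, \eqref{carl} and \eqref{union}.

The other tiles form a set $\P_T'$. They are $3$-lacunary and satisfy $\dist(\xi_T,\omega_P)\le c_0/|I_P|$. They contribute to a piece at scale $2^j$ only if $\xi_T$ lies within $2^j/50$ of its support. In a disjoint family of intervals there are $O(1)$ such pieces. Each receives at most a constant times
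$$
\M\Big(\sup_j\Big|\sum_{P\in\P_T':\ |I_P|\ge2^{-j}}b_P\Big|\Big)(x).
$$
By \eqref{lp1}, \eqref{prod} and \eqref{carl}, this function has $L^q$ norm $\la\mu|I_T|^{1/q}$. Now apply \eqref{union}.
\end{proof}

\begin{lemma}\label{energy}
We have $\|h\|_2\la\mu L_i^{1/2}$.
\end{lemma}

\begin{proof}
Let $F_3$ be bounded, with $\|F_3\|_2=1$. Then $|\langle b_P,F_3\rangle|\lesssim|I_P|s_1(P)s_2(P)s_3(P)$. Apply Proposition \ref{select} to $F_3$ with $\lambda=2^{-k}$, $k\in\Z$, to get sets of tops $\T_{3,k}$. By Lemma \ref{initial} we may take these empty for very negative $k$.

Classify the tiles with $s_3(P)\ne0$ by the least $k$ such that a member of $\T_{3,k+1}$ covers them. The $k$-th class satisfies \eqref{tilesize} for the index $3$, with $\lambda_3=2^{-k}$. We may partition it into trees using either $\T_{3,k+1}$ or $\T_{i,m_i+1}$.

On a tree with top $T$, apply Cauchy--Schwarz to two lacunary factors and take the supremum of the third. This gives the bound $\la\mu2^{-k}|I_T|$. Thus
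$$
|\langle h,F_3\rangle|\la\mu\sum_k2^{-k}\min(4^k,L_i)\lesssim\mu L_i^{1/2}.\qedhere
$$
\end{proof}

To compare $\Phi_\P(J)$ with a Fourier projection of $h$, we must remove the constraint on $|I_P|$. For a bump $\theta$ at scale $2^j$, put
$$
Z_j(\theta):=\theta(D_3)\sum_{P\in\P:\ |I_P|<2^{k_0-j}}b_P.
$$

\begin{lemma}\label{high}
We have $\|Z_j(\theta)\|_\infty\la\mu$. Moreover, for all $\xi$ and $\ell$,
$$
\Big\|\Big(\sum_{2^j\ge1/\ell}|Z_j(\psi^\pm_{j,\xi})|^2\Big)^{1/2}\Big\|_{q,\ell}\la\mu.
$$
\end{lemma}

\begin{proof}
For the first bound we may split $\theta$ and assume that its support has length at most $2^j$. Take $\xi$ in the support. All tiles giving a non-zero term are near $\xi$. Those which are $3$-lacunary have $|I_P|\sim2^{-j}$, and they give $\la\mu$ by \eqref{tilesize}. The others are both $1$- and $2$-lacunary. By \eqref{prod} and \eqref{carl}, their sum is $\la\mu$ in $\|\cdot\|_{q,2^{-j}}$. This suffices, by the decay of the kernel of $\theta(D_3)$.

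In the second bound, the relevant tiles are again near $\xi$. The $3$-lacunary ones have $|I_P|\sim2^{-j}$, so their square function is bounded by the first estimate in \eqref{prod} and \eqref{carl}.

Suppose that $P$ is not $3$-lacunary and that $\psi^\pm_{j,\xi}(D_3)b_P\ne0$. Then $2^{j-1}\le2C_0/|I_P|$, so the constraint $|I_P|<2^{k_0-j}$ holds automatically. These tiles therefore give exactly $\psi^\pm_{j,\xi}(D_3)H$, where $H$ is the sum of $b_P$ over all $P\in\P$ near $\xi$ which are not $3$-lacunary and have $|I_P|<2^{k_0}\ell$. The function $H$ does not depend on $j$, and $\|H\|_{q,\ell}\la\mu$ by \eqref{prod} and \eqref{carl}. We conclude by \eqref{lp2}.
\end{proof}

\begin{lemma}\label{v2}
Let $\rho:=2+\varepsilon$. Outside a further set of measure $O(1/K)$, we have $V^\rho(\Phi_\P)\la\mu L_i^{1/2}$.
\end{lemma}

\begin{proof}
We claim that for every $J=(s,t)$
\begin{equation}\label{compare}
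|\Phi_\P(J)(x)|\lesssim\sup_{J'\subseteq J}|1_{J'}(D_3)h(x)|+K^C\mu.
\end{equation}
Let $j_+$ be the least $j\le j_J$ such that a tile of some tree $\P_T$ with $x\in KI_T$ contributes to $\psi^+_{j,s}$. If there is none, put $j_+:=j_J+1$. Define $j_-$ in the same way at $t$. The pieces below these scales receive $\la\mu$ in total, by \eqref{onetile} and \eqref{far}.

The remaining pieces add up to a function $\Theta$ supported in $J$, which increases from $0$ to $1$ and then decreases to $0$. So $\Theta$ is an average of indicators of subintervals of $J$, and $\Theta(D_3)h(x)$ is bounded by the supremum in \eqref{compare}. It remains to bound
$$
Z_{j_J}(\theta_0)+\sum_{j=j_+}^{j_J}Z_j(\psi^+_{j,s})+\sum_{j=j_-}^{j_J}Z_j(\psi^-_{j,t})
$$
at $x$. Lemma \ref{high} handles the first term, and the two sums are symmetric.

Let $T$ be the top occurring in the definition of $j_+$. Then $|I_T|\ge2^{-j_+}$ and $|\xi_T-s|\lesssim2^{j_+}$. So $\psi^+_{j,s}-\psi^+_{j,\xi_T}$ is $2^{j_+-j}$ times a bump at scale $2^j$. By the first part of Lemma \ref{high}, we may replace $s$ by $\xi_T$ at a cost $\la\mu$. The resulting sum is $\la\mu$ by the second part with $\ell=|I_T|$, together with \eqref{lp1} and \eqref{union}. This proves \eqref{compare}.

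Divide a disjoint family of intervals according to which term dominates in \eqref{compare}. We obtain
$$
V^\rho(\Phi_\P)^\rho\la V^\rho(J\mapsto1_J(D)h)^\rho+\mu^{\rho-1}V^1(\Phi_\P).
$$
For the first term use \eqref{osttw} in $L^2$, Lemma \ref{energy} and Chebyshev's inequality. For the second use Lemma \ref{v1} and $N_i^{1/\rho}\le L_i^{1/2}$.
\end{proof}

We now interpolate between Lemmas \ref{v1} and \ref{v2}, by H\"older's inequality in the sum over $J$.

Suppose first that some $e_i\le1$, say $e_1\le1$, so that $L_1=N_1$. Replacing $\rho$ by $2$ in the interpolation exponents costs only a factor $K^C$. Since $r<3$, we get
$$
V^{r/2}(\Phi_\P)\la\mu\min(N_1,N_2)^{4/r-1}N_1^{1-2/r}\le\mu(N_1N_2)^{1/r}.
$$
By \eqref{gain}, the sum over $m_1,m_2$ is $O(\Gamma^{C\varepsilon}(\delta_1\delta_2)^{1/r'})$.

If instead $e_1,e_2>1$, then $\delta_1=\delta_2=1$. Taking geometric means over $i$ in the two lemmas gives
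$$
V^1(\Phi_\P)\la1,\qquad V^\rho(\Phi_\P)\la2^{-(m_1+m_2)/2}\Gamma^{1/4}.
$$
Hence $V^{r/2}(\Phi_\P)\la(2^{-(m_1+m_2)/2}\Gamma^{1/4})^\beta$ for every sufficiently small $\beta>0$. Take $\beta$ to be a large fixed multiple of $\varepsilon$. The sum over the levels is then $O(\Gamma^{C\varepsilon})$.

This completes the proof of Theorem \ref{restricted}, and so of Theorems \ref{bilinear} and \ref{main}.

\section{Proof of Theorem \ref{class}}

Let $2<p_j<\infty$, and first suppose that $Q$ has no bad face. The case $n=1$ is the theorem of M. Riesz. If $n=2$, then $1_Q$ is a signed sum of indicators of vertical strips and of their intersections with half-planes. A non-degenerate half-plane is covered by Theorem \ref{main}. A degenerate one gives a Fourier projection of a product, which is bounded because $p>1$.

For $n\ge3$ we induct on $n$, and then on the number of degenerate facets. If there are none, Theorem \ref{main} applies. Otherwise let $F$ be a facet lying in $\xi_1+\xi_2=c$, say.

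Each facet that meets $F$ in codimension two involves either only $\xi_1,\xi_2$ or neither of them. Hence the relative interior of $F$ is $S\times Q'$, where $S$ is a possibly unbounded segment and $Q\subseteq\R^2\times Q'$. Let $B_1,B_2$ be the coordinate projections of $S$.

Consider a defining inequality of $Q$ that involves a coordinate other than $\xi_1,\xi_2$. It involves at most one of these two, and it holds weakly on $S\times Q'$. So it holds on the open set $B_1\times B_2\times Q'$. It follows that
$$
Q\cap(B_1\times B_2\times\R^{n-2})=G\times Q'
$$
for some polygon $G$. A bad face of $Q'$ would give one of $Q$. So $T_{G\times Q'}=T_G\cdot T_{Q'}$ is bounded by induction and H\"older's inequality.

Cutting at the endpoints of $B_1$ and $B_2$ divides the rest of $Q$ into at most eight polyhedra. They have no bad face and fewer degenerate facets. This closes the induction.

Now suppose that $Q$ has a bad face and that $T_Q$ is bounded for some exponents. Translating and dilating $Q$ does not change the norm of $T_Q$. Blow up at a relative interior point of the bad face and use Fatou's lemma. This shows that $T_\Lambda$ is bounded for a wedge $\Lambda$ whose sides, after relabelling, are $\xi_1+\xi_2=0$ and $\xi_3=a\xi_2$ with $a\ne0$.

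By complex conjugation, $T_{-\Lambda}$ is bounded too. Adding the two and using H\"older's inequality for the pointwise product, we see that $\sgn(\xi_1+\xi_2)\sgn(\xi_3-a\xi_2)$ is a bounded multiplier. Up to a constant, the operator is
\begin{equation}\label{wedge}
\prod_{j>3}f_j(x)\ \mathrm{p.v.}\!\int\mathrm{p.v.}\!\int f_1(x+s)f_2(x+s-at)f_3(x+t)\,\frac{ds}s\,\frac{dt}t.
\end{equation}

We test it on quadratic phases, as in \cite{counter}. Write $e(y):=e^{2\pi iy}$. Let $\phi$ be Schwartz, with $\phi(0)=1$ and $\supp\widehat\phi\subseteq[-1,1]$, and put $\phi_L:=\phi(\cdot/L)$ for large $L$. Take
$$
f_1=e(y^2)\phi_L,\qquad f_2=e(-y^2)\phi_L,\qquad f_3=e(-ay^2)\phi_L,\qquad f_j=\phi_L\quad(j>3).
$$
The total phase in \eqref{wedge} is $2ast-a(a+1)t^2-ax^2$. The inner integral
$$
\mathrm{p.v.}\!\int e(2ast)\phi_L(x+s)\phi_L(x+s-at)\,\frac{ds}s
$$
is $O(1)$, and its derivative in $t$ is $O(L)$. So the range $|at|\le1/L$ contributes $O(1)$. For $|at|>1/L$ the inner integral equals $i\pi\sgn(at)\phi_L(x)\phi_L(x-at)$. Finally,
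$$
\int_{|at|>1/L}e(-a(a+1)t^2)\phi_L(x-at)\phi_L(x+t)\,\frac{dt}{|t|}=b\,\phi_L(x)^2\log L+O(1)
$$
for $|x|\le L$. Here $b=4$ if $a=-1$. Otherwise $b=2$, by integration by parts on $|t|>1$.

Thus \eqref{wedge} has size $\gtrsim\log L$ on an interval of length $\sim L$, while $\prod\|f_j\|_{p_j}\sim L^{1/p}$. This contradiction proves Theorem \ref{class}.

In the simplex of Corollary \ref{cor}, the $j$-th facet is degenerate exactly when $\alpha_j+\alpha_{j+1}=0$. If $n\ge3$, it then forms a bad face with a neighbouring facet. So the corollary follows as well.

\section{Appendix: Proof of Proposition \ref{select}}

Adding tops can only decrease $a_\T$. We may therefore treat left and right admissible functions separately, and restrict the intervals $I$ in \eqref{size} to one of $O(1)$ classes in which distinct lengths have ratio at least $4W^2$. We consider right admissible functions.

By Lemma \ref{initial}, the empty set works for large $\lambda$. By summing a geometric series, it suffices to start from a set $\T$ which satisfies \eqref{size} for $2\lambda$, and to add tops obeying \eqref{count} until \eqref{size} holds for $\lambda$.

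Call $(I_0,\xi)$ \emph{heavy} if the sum in \eqref{size}, formed with the current tops, is at least $\lambda^2|I_0|$. This sum is $O(\|F\|_2^2)$, so heavy intervals have bounded length. Since $F\in L^2$ and all lengths are at least $\ell_0$, only finitely many $I_0$ and a bounded set of $\xi$ can occur.

The supremum of the heavy $\xi$ is attained. Indeed, along an increasing sequence of frequencies, admissible functions subconverge uniformly to an admissible function.

Choose a heavy pair $T=(I_T,\xi_T)$ with $\xi_T$ largest. For each $I\subseteq I_T$ with non-zero coefficient, record an extremal function $\theta_{T,I}$, rotated so that
$$
a_{T,I}:=\theta_{T,I}(D_i)F(c_I)=\langle F,\phi_{T,I}\rangle>0.
$$
Here $|\phi_{T,I}|\lesssim|I|^{-1}\tc_I^6$, and $\phi_{T,I}$ has spectrum in $\alpha_i\supp\theta_{T,I}$. Add $T$ to the tops and repeat. The selected frequencies are non-increasing, and
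\begin{equation}\label{heavy}
a_{T,I}\le2\lambda,\qquad\lambda^2|I_T|\le\sum_I|I|a_{T,I}^2\le4\lambda^2|I_T|.
\end{equation}

Let $\mathbf S$ be any finite set of selected tops, and put
$$
\sigma:=\sum_{T\in\mathbf S}|I_T|,\qquad g:=\sum_{T\in\mathbf S}\sum_I|I|a_{T,I}\phi_{T,I}.
$$
We claim that
\begin{equation}\label{bessel}
\|g\|_2^2\lesssim\lambda^2\sigma.
\end{equation}
Expand the square. For $|I'|\le|I|$ we have $|\langle\phi_{T,I},\phi_{T',I'}\rangle|\lesssim|I|^{-1}\tc_I(c_{I'})^4$. The inner product vanishes unless the supports of $\theta_{T,I}$ and $\theta_{T',I'}$ meet.

If the same $I'$ is recorded for two tops, then admissibility forces their frequencies to differ by at least $1/(W|I'|)$. So for given $(T,I)$ and $I'$, only $O(1)$ tops $T'$ matter. By Cauchy--Schwarz and \eqref{heavy}, the terms with $|I'|=|I|$ contribute $O(\lambda^2\sigma)$.

Now suppose that $|I'|<|I|$ and that the supports share a point $z$. By the separation of scales,
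\begin{equation}\label{order}
\frac1{2W|I'|}\le\xi_T-\xi_{T'}<\frac W{|I'|},\qquad\xi_T<z.
\end{equation}
So $T$ was selected before $T'$, and admissibility of $\theta_{T',I'}$ gives $I'\cap I_T=\emptyset$.

Let $(T'',I'')$ be another such pair for the same $(T,I)$, with $|I''|<|I'|$. Then \eqref{order} gives $\xi_{T''}<\xi_{T'}<\xi_T$, while the support of $\theta_{T'',I''}$ extends beyond $\xi_T$. Hence $I''\cap I_{T'}=\emptyset$.

For fixed $(T,I)$, the intervals $I'$ thus have bounded overlap and lie outside $I_T$. These terms contribute at most a constant times
$$
\lambda^2\sum_{T\in\mathbf S}\sum_{I\subseteq I_T}\int_{\R\setminus I_T}\tc_I^4\lesssim\lambda^2\sigma,
$$
which proves \eqref{bessel}.

By \eqref{heavy} we have $\lambda^2\sigma\le\langle F,g\rangle$. Together with \eqref{bessel}, this gives the first bound in \eqref{count}. In particular the selection terminates, since $|I_T|\ge\ell_0$.

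For the second bound, let $\mathbf S$ consist of the selected tops with $I_T\subseteq I_0$. Multiplication by $(x-c_{I_0})/|I_0|$ does not enlarge the spectrum of any $\phi_{T,I}$, and costs one power of $\tc_I$. So the proof of \eqref{bessel} also applies to $(x-c_{I_0})g/|I_0|$. By Cauchy--Schwarz,
$$
\lambda^2\sigma\le\|F\|_\infty\|g\|_1\lesssim\|F\|_\infty|I_0|^{1/2}\lambda\sigma^{1/2},
$$
and the proposition follows.

\end{document}
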